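\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\begin{document}
\begin{center}
{\Large\bf Unique de Sitter vacuum and a PeV gravitino\\[2pt] from unconstrained $R^2$ supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a pure $R^2$ supergravity, with no constrained multiplet and no hidden sector, in which Starobinsky inflation ends in a de Sitter vacuum whose gravitino mass can be arbitrarily far below the inflation scale. We prove that this vacuum is the only stationary point of the scalar potential and that every expanding flat Friedmann solution approaches it. A version with the single mass parameter $M\sim10^{-5}M_{\rm Pl}$ has $m_{3/2}\sim M^{5/2}/M_{\rm Pl}^{3/2}\sim1$~PeV and anomaly-mediated gauginos at the TeV scale. The hierarchy comes from a field-dependent coefficient of $R^2$. An exact see-saw relation shows that, without this dependence, such light anomaly-mediated gauginos would require a fermion heavier than the Planck mass.
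\end{abstract}

\section{Introduction}
Old minimal supergravity (SUGRA) with an $R^2$ term propagates two chiral multiplets besides the graviton multiplet~\cite{Cecotti}. They can drive Starobinsky inflation~\cite{Starobinsky,KL13}, and they can break supersymmetry (SUSY)~\cite{HOW1,HOW2}. Inflation, the present de Sitter vacuum and the soft terms of the minimal SUSY standard model (MSSM) might therefore all have a gravitational origin. The obstacle is the gap between the inflation scale, $10^{13}$~GeV, and the TeV scale.

Hasegawa and Yamada~\cite{HY} proposed to bridge this gap with the constrained curvature multiplet of Refs.~\cite{DFKS,AM}. In superconformal notation~\cite{FVP}, their model is
\begin{align}
I=-3\Big[S_0\bar S_0-\frac1\alpha\cR\bar\cR\Big]_D+[S_0^3W_0]_F,\qquad
\Big(\frac{\cR}{S_0}-\alpha\Big)^2=0,\label{HY}
\end{align}
where $S_0$ is the chiral compensator, $\cR$ is the curvature multiplet, $\sqrt\alpha$ is the inflaton mass and $M_{\rm Pl}=1$. They found $m_{3/2}\sim10^5$~TeV and argued for TeV soft masses. We will see, however, that anomaly mediation in this model gives gaugino masses above $100$~TeV, and that its spin-$1/2$ field has mass $M_{\rm Pl}/4$.

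In this letter we drop the constraint and let the coefficient of $R^2$ depend on $\cR$. The resulting model has the following features. 1.~The {\it ratio of $m_{3/2}$ to the inflation scale is arbitrarily small}, although SUSY is linearly realized and no multiplet is added. 2.~The {\it de Sitter vacuum is the only stationary point} of the potential, and its energy is tunable. 3.~There is {\it no overshoot problem}: all expanding flat Friedmann solutions end in this vacuum. 4.~{\it Inflation} takes place on the Starobinsky plateau, with a tilt that can match either Planck or ACT. 5.~With one mass parameter, we obtain {\it TeV gauginos} and a {\it PeV gravitino}. Features 1--3 are proved for the classical gravity sector. The numbers in 4 and 5 are leading-order estimates.

The closest earlier models without a constraint are those of Dalianis {\it et al.}~\cite{Dalianis}. They have $m_{3/2}$ of the order of the inflaton mass, and a SUSY vacuum coexists with the SUSY breaking one. Frolovsky, Belyaev and Ketov~\cite{FBK} recently coupled one of them to the MSSM and found that a TeV wino needs a precise cancellation between tree and loop terms. In the constrained model of Ref.~\cite{Aldabergenov}, $m_{3/2}$ equals the inflationary Hubble scale. We borrow two ideas from other settings: a modulus that lowers $m_{3/2}$ by rolling along a scaling solution after inflation~\cite{CKLQ}, and a waterfall that raises the tilt by ending inflation early~\cite{hybrid,KLY}.

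We define the model in Sec.~\ref{s2} and find its vacuum and inflationary valley in Sec.~\ref{s3}. The evolution between them is treated in Sec.~\ref{s4}. Section~\ref{s5} contains the see-saw relation and the soft masses, and Sec.~\ref{s6} is a summary.

\section{Model}\label{s2}
We start from
\begin{align}
I=-3\Big[S_0\bar S_0\,f\Big(\frac{\cR}{S_0},\frac{\bar\cR}{\bar S_0}\Big)\Big]_D\label{action}
\end{align}
with a real function $f$. A chiral multiplier $T$ that imposes $S=\cR/S_0$ turns it into standard SUGRA with~\cite{Cecotti,HOW1}
\begin{align}
K=-3\log Y,\qquad Y=T+\bar T+f(S,\bar S),\qquad W=3TS.\label{KW}
\end{align}
For $S\ne0$, any additional superpotential depending only on $S$ can be absorbed into $f$ by a holomorphic shift of $T$. The K\"ahler metric is
\begin{align}
K_{I\bar J}\,d\Phi^Id\bar\Phi^{\bar J}=\frac3{Y^2}|dT+f_SdS|^2+\frac{3g}{Y}|dS|^2,\qquad g\equiv-f_{S\bar S},\label{metric}
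\end{align}
so the field space is the region $Y>0$, $g>0$. The action~(\ref{action}) contains $gR^2/12$ and no higher power of the Ricci scalar. From $D_TW=3(S-W/Y)$ and $D_SW-f_SD_TW=3(T-Sf_S)$ one obtains the potential~\cite{HOW1}
\begin{align}
V=\frac3{Y^2}\Big[\frac1g|T-Sf_S|^2+|S|^2(3f-2Y)\Big].\label{V0}
\end{align}

We introduce a mass $M$ and write
\begin{align}
S=Mxe^{i\theta},\qquad f=\frac{h(x,\theta)}x,\qquad Y=\frac yx,\qquad b\equiv{\rm Im}(T-Sf_S)=\frac{\beta}{2x}.
\end{align}
A prime will denote $x\partial_x$. Since $2{\rm Re}(T-Sf_S)=(y-h')/x$, completing the square gives
\begin{align}
V=\frac{3M^2x^3}{y^2}\Big[\frac{(y-y_0)^2+\beta^2}{\gamma}+u\Big],\label{V}
\end{align}
where
\begin{align}
\gamma\equiv4M^2x^3g=-(h-2h'+h''+\partial_\theta^2h),\qquad y_0=\gamma+h',\qquad u=3h-2h'-\gamma.\label{defs}
\end{align}

Our model is
\begin{align}
h=1+\frac z5-\frac{\lambda w}9+\frac{\theta^2}2\Big(\delta-3-\frac{19}5z+z^2+\frac{16}9\lambda w+w^2\Big)+5\theta^4,\qquad z=\frac\mu x,\quad w=x^6.\label{h}
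\end{align}
The $w$ terms produce inflation at $x\sim1$, and the $z$ terms produce the vacuum at $x\simeq\mu$. In between, $g\propto x^{-3}$. The $\theta^4$ term is a stabilizer of the kind used in Ref.~\cite{KL13}. The parameters obey
\begin{align}
0<\mu\ll1,\qquad5\le\lambda\le6,\qquad\delta_0<\delta\le\mu^6,\qquad\delta_0\equiv-\min_x\big[(1-z)^2+w^2\big]\simeq-\mu^{12}.\label{range}
\end{align}
Substitution into Eq.~(\ref{defs}) gives
\begin{align}
\gamma&=2-\delta+3z-z^2+\lambda w-w^2-A_1\theta^2-5\theta^4,\nonumber\\
y_0&=2-\delta+\tfrac{14}5z-z^2+\tfrac13\lambda w-w^2-A_2\theta^2-5\theta^4,\label{three}\\
u&=(1-z)^2+w^2+\delta+A_3\theta^2+20\theta^4,\nonumber
\end{align}
with
\begin{align}
A_1&=\tfrac12(117+\delta)-\tfrac{38}5z+\tfrac92z^2+\tfrac{200}9\lambda w+\tfrac{121}2w^2>55+\tfrac{200}9\lambda w+60w^2,\nonumber\\
A_2&=\tfrac12(117+\delta)-\tfrac{19}2z+\tfrac{11}2z^2+\tfrac{152}9\lambda w+\tfrac{109}2w^2>54,\label{A}\\
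A_3&=54+2\delta-\tfrac{171}{10}z+8z^2+\tfrac{128}9\lambda w+50w^2>44.\nonumber
\end{align}
Hence $u\ge\delta-\delta_0>0$, and $V$ is positive everywhere. Below we omit $\delta$ from inequalities whose margins are much larger than $\mu^6$.

\section{Vacuum structure and inflation}\label{s3}
We first show that {\it the boundary of field space cannot be reached with finite energy}. The region $\cD=\{\gamma>0\}$ of the $S$ plane meets the real axis in one interval, on which $z<3.6$ and $w<7$. Equations~(\ref{three}) and (\ref{A}) give
\begin{align}
12(1+w)\gamma|_{\theta=0}\le51+(51+12\lambda)w+12(\lambda-1)w^2<A_1 .
\end{align}
Thus the closure of $\cD$ is compact, and $\theta^2<1/[12(1+w)]$ on it. This bound implies
\begin{align}
h'=-z\Big(\frac15-\frac{19}{10}\theta^2\Big)-z^2\theta^2-\lambda w\Big[\frac23-\Big(\frac{16}3+\frac{6w}\lambda\Big)\theta^2\Big]<0.\label{hp}
\end{align}
On $\partial\cD$ we have $y_0=h'<0$. Near $\partial\cD$, therefore, $V>3M^2x^3/\gamma$ for every $y>0$, and this diverges at $\partial\cD$. So an upper bound on $V$ confines $S$ to a compact subset of $\cD$. By Eq.~(\ref{V}), it also bounds $1/Y$ and $|b|/Y$. Equation~(\ref{hp}) shows as well that $T-Sf_S$ never vanishes, so SUSY is broken at every point.

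Next we show that {\it $V$ has exactly one stationary point}. We use the coordinates $(y,\beta,x,\theta)$ and put $v=(y-y_0)/\gamma$. Stationarity in $\beta$ and $y$ requires $\beta=0$ and $vy_0=u$. As $u$ and $y$ are positive, so are $v$ and $y_0$. The derivative of the bracket in Eq.~(\ref{V}) with respect to $\theta^2$ is then
\begin{align}
v^2(A_1+10\theta^2)+2v(A_2+10\theta^2)+A_3+40\theta^2>0,
\end{align}
which forces $\theta=0$. On this axis we define
\begin{align}
G\equiv3\gamma-\gamma'=6+12z-5z^2-3\lambda w+9w^2.\label{G}
\end{align}
Equation~(\ref{defs}) gives the identity $3y_0-2y_0'=G+u'$. With it, the last condition factorizes:
\begin{align}
0=u'+v(3y_0-2y_0')+v^2G=(1+v)(u'+vG).
\end{align}
The stationary points are thus the zeros of $E\equiv y_0u'+uG$ at which $y_0>0$.

For $z\le1$ we have $u'=2z(1-z)+12w^2\ge12w^2$, so $E>0$ if $G>0$. If $G\le0$, then $0.42<w<1.58$. In this range $y_0>2$, $u\le1+w^2$ and $G\ge-3$, and hence $E>21w^2-3>0$.

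For $z=1+s\ge1$ we have $w\le\mu^6$, and
\begin{align}
E=-\frac s5\,(38-19s-12s^2+15s^3)+{\cal O}(\mu^6),
\end{align}
where the derivative of the remainder is also ${\cal O}(\mu^6)$. The cubic is at least $7$ for $0\le s\le1$. For $s\ge1$ it is at least $3s^2-19s+38>7$. Since $E>0$ at $s=0$, there is exactly one zero, and it lies at $s={\cal O}(\mu^6)$. This proves the claim.

Up to relative corrections of order $\mu^6$, the stationary point and its energy are
\begin{align}
x=\mu,\quad y=\frac{19}5,\quad\theta=\beta=0,\qquad\Lambda=\frac{75}{361}m^2(\delta-\delta_0),\qquad m\equiv M\mu^{3/2}.\label{vac}
\end{align}
The only noncompact direction at finite energy is $Y\to\infty$, where $\liminf V\ge\min_{\cD}3/(4g)$. This is of order $m^2$ and far exceeds $\Lambda$, so the point~(\ref{vac}) is the global minimum. We tune $\delta$ to the observed cosmological constant, and neglect $\Lambda$ in the spectrum. At the vacuum $\gamma=4$ and $T=13/(10\mu)$, so
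\begin{align}
g=\frac1{m^2},\qquad m_{3/2}=\frac{|W|}{Y^{3/2}}=\frac{39}{38}\sqrt{\frac5{19}}\;M\mu^{3/2}\simeq0.53\,m.\label{m32}
\end{align}

For the fields odd under complex conjugation we use $\theta$ and $\sigma=(2{\rm Im}T+\theta f')/Y$. To first order in them,
\begin{align}
2\,{\rm Im}(dT+f_SdS)=d(Y\sigma)+\gamma\theta\,\frac{dx}{x^2},\qquad\beta=y\sigma-(\gamma+h''-h')\theta.\label{odd}
\end{align}
Let $\varphi$ and $\varrho$ be the deviations of $\log Y$ and $\log x$ from the vacuum. There the metric~(\ref{metric}) is $\frac34(d\varphi^2+d\sigma^2)+\frac{15}{19}(d\varrho^2+d\theta^2)$, and
\begin{align}
\frac V{m^2}\simeq\frac34\Big(\varphi+\frac{23}{19}\varrho\Big)^2+\frac34\Big(\sigma-\frac{22}{19}\theta\Big)^2+\frac{75}{361}\Big(\varrho^2+\frac{449}{10}\theta^2\Big).
\end{align}
The even scalars have masses $0.32\,m$ and $1.60\,m$, and the odd ones have $0.95\,m$ and $3.63\,m$.

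We now turn to inflation. In the coordinates $(Y,b,S)$, the potential is
\begin{align}
V=\frac3{4g}\Big[1-\frac{2Y_0}Y+\frac{4b^2+\Delta}{Y^2}\Big],\qquad Y_0=\frac{y_0}x,\quad\Delta=\frac{y_0^2+\gamma u}{x^2}.\label{VY}
\end{align}
At large $Y$, a maximum of $g$ traps $S$. The stationary points of $g$ satisfy $\theta=G=0$. One lies at $z\simeq2.82$, where $y_0\simeq1.9$. The other two have negligible $z$ and lie at $w=(\lambda\pm\sqrt{\lambda^2-24})/6$, where $y_0=8/3$. The larger root $w_*$ is a local maximum of $g$. Around it, the canonical scalaron $\phi=\sqrt{3/2}\log(Y/Y_{0*})$ has the Starobinsky plateau
\begin{align}
V=V_*\Big[1-2e^{-\sqrt{2/3}\,\phi}+{\cal O}\big(e^{-2\sqrt{2/3}\,\phi}\big)\Big].\label{plateau}
\end{align}
For $\lambda=5$ we have $w_*=1$, $\gamma=6$ and $V_*=M^2/2$. The squared masses of $b$, $x$ and $\theta$ are then approximately $4H^2$, $YH^2$ and $26YH^2$, so inflation is single-field. Equation~(\ref{m32}) gives
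\begin{align}
m_{3/2}\simeq1.3\,\mu^{3/2}H_{\rm inf},\label{ratio}
\end{align}
and $\mu$ can be taken as small as we wish.

The valley is the curve $\partial_xV=0$ at fixed $Y$, namely
\begin{align}
(6-3\lambda w+9w^2)v^2+2\big(2-\tfrac53\lambda w+11w^2\big)v+1+13w^2=0,\qquad Y=\frac{y_0+\gamma v}x.
\end{align}
It ends at the smallest value $Y_c$ of $Y$ on this curve, after which $x$ rolls toward smaller values. For $\lambda=5$ the end point is $(w,v,Y_c)\simeq(0.78,21.4,121)$, and for $\lambda=5.1$ it is $(0.75,10.7,62)$. Slow roll on the plateau gives $|dY/dN|\simeq4Y_{0*}/3$. For a mode leaving the horizon $N$ e-folds before the end point, we then have
\begin{align}
n_s\simeq1-\frac2{N+N_c},\qquad r\simeq\frac{12}{(N+N_c)^2},\qquad A_s\simeq\frac{V_*(N+N_c)^2}{18\pi^2},\qquad N_c=\frac{3Y_c}{4Y_{0*}},
\end{align}
as in Refs.~\cite{hybrid,KLY}. These formulae neglect the drift of $Y_0$ along the valley, which is below ten per cent in both cases. With $A_s=2.1\times10^{-9}$ and the estimate $N\simeq42$ of Sec.~\ref{s5}, they give
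\begin{align}
\lambda=5:&\quad N_c\simeq34,\quad n_s\simeq0.974,\quad r\simeq0.002,\quad M\simeq1.1\times10^{-5},\nonumber\\
\lambda=5.1:&\quad N_c\simeq18,\quad n_s\simeq0.966,\quad r\simeq0.003,\quad M\simeq1.5\times10^{-5}.\label{ns}
\end{align}
The first agrees with $n_s=0.974\pm0.003$ from the combined ACT analysis~\cite{ACT}, and the second with $0.965\pm0.004$ from Planck~\cite{Planck}. A change of $N$ by $5$ moves $n_s$ by about $0.002$ to $0.003$.

\section{Evolution from inflation to the vacuum}\label{s4}
A vacuum with $m_{3/2}\ll H_{\rm inf}$ is usually protected by a low barrier, which the fields can overshoot~\cite{KL04,CKLQ}. In our model, {\it every expanding flat Friedmann solution of the four scalars converges to the vacuum}~(\ref{vac}).

To prove this, we write the kinetic energy as
\begin{align}
\rho_K=\frac{3\dot Y^2}{4Y^2}+\frac{3\,[\dot b+\omega(\dot S)]^2}{Y^2}+\frac{3g|\dot S|^2}Y,\label{kin}
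\end{align}
where $\omega={\rm Im}[d(Sf_S)+f_SdS]$ is a smooth one-form on $\cD$. The equations $3H^2=\rho_K+V$ and $\dot H=-\rho_K$ give $\sqrt{\Lambda/3}\le H\le H(0)$ and $\int\rho_Kdt<\infty$. By Sec.~\ref{s3}, $S$ stays in a compact subset of $\cD$, while $1/Y$, $b/Y$ and $\dot Y/Y$ stay bounded. The solution therefore exists at all later times.

If $Y$ does not tend to infinity, the solution has a limit point in phase space. On the orbit through that point $H$ is constant, so $\rho_K=0$ and the point is stationary. It must be the vacuum. Then $3H^2\to\Lambda$, and the fields converge to the global minimum.

It remains to exclude $Y\to\infty$, so suppose that this happens. For a vector field $\xi$ on field space, the momentum $p_\xi=\xi^i\partial\rho_K/\partial\dot\phi^i$ obeys
\begin{align}
\dot p_\xi+3Hp_\xi=-\xi V+{\cal L}_\xi\rho_K,\label{virial}
\end{align}
where the Lie derivative acts on the metric. Let $c$ and $C$ denote positive constants. Assume that, at late times, a bounded function $j\ge0$ satisfies
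\begin{align}
\xi V\ge cj,\qquad p_\xi^2\le Cj\rho_K,\qquad|{\cal L}_\xi\rho_K|\le C\rho_K.\label{cond}
\end{align}
Then Eq.~(\ref{virial}) gives $cj/2\le-\dot p_\xi+{\rm const}\times\rho_K$. Since $p_\xi$ is bounded, $j$ is integrable in time.

We use this twice. Equation~(\ref{kin}) implies $|\dot S|^2\le CY\rho_K$ and $\dot b^2\le CY^2\rho_K$. For $\xi=b\partial_b$, the conditions~(\ref{cond}) then hold with $j_1=b^2/Y^2$. Next, let $0\le j_2(S)\le1$ be smooth, equal to $1$ for $y_0\le1$ and to $0$ for $y_0\ge3/2$. We found that $g$ has no stationary point with $y_0\le3/2$. Take $\xi=j_2\nabla(1/g)$, with $\nabla$ the Euclidean gradient in the $S$ plane. By Eq.~(\ref{VY}), $\xi V\ge j_2[\frac34|\nabla(1/g)|^2-C/Y]$, and the conditions~(\ref{cond}) hold with $j_2$. Thus $j_1$ and $j_2$ are integrable.

Finally, for $\xi=Y\partial_Y$ we have $p_\xi=3\dot Y/(2Y)$ and ${\cal L}_\xi\rho_K\le0$. At late times,
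\begin{align}
\dot p_\xi+3Hp_\xi\le\frac3{2g}\Big[\frac{4b^2+\Delta}{Y^2}-\frac{Y_0}Y\Big]\le C(j_1+j_2).
\end{align}
Because $H\ge\sqrt{\Lambda/3}$, the positive part of $p_\xi$ is integrable. Then $\log Y$ is bounded above, which is a contradiction. This completes the proof.

To estimate $N$, we also need the expansion rate in the long interval $\mu\ll x\ll1$. There we set $z=w=\delta=0$, and first take real fields. With $q=2/y=\sinh^2\psi$ and $e^{2\tau}=(y+2)/x$,
\begin{align}
\rho_K=3\dot\psi^2+3(1+q)\dot\tau^2,\qquad V=e^{-6\tau}U(q),\qquad U=12M^2\Big(1+\frac1q\Big)^3\Big(1-2q+\frac32q^2\Big).
\end{align}
{\it Every expanding solution of this system approaches matter-like expansion.} To see this, let a subscript $n$ denote $d/d\log a$, and define
\begin{align}
\epsilon=\rho_K/H^2,\qquad P=(1+q)\tau_n,\qquad Z=He^{3\tau}=\sqrt{U/(3-\epsilon)},\qquad J=Z(1-P).
\end{align}
The $\tau$ equation and $d(a^3H)/dt=a^3V$ show that $a^3H(1-P)$ is constant. It follows that
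\begin{align}
(1-P)_n=-(3-\epsilon)(1-P),\qquad Z_n=-3Z\psi_n^2+\frac{3PJ}{1+q},\qquad J_n=-3J\,\frac{1+q-P}{1+q}.
\end{align}
If $P\ge1$, $Z$ does not increase. If $P<1$, then $Z_n\le-J_n/q$, while $U\ge4M^2/q^3$ gives $1/q\le CZ^{2/3}$. In that case $3Z^{1/3}+CJ$ does not increase. So $Z$ is bounded in both cases.

As $U$ diverges at $q=0$ and $q=\infty$, the variable $q$ stays in a compact interval, and $3-\epsilon=U/Z^2$ stays away from zero. Hence $P\to1$, $J\to0$, and $Z$ converges, so $\psi_n=0$ on the limit set. There the $\psi$ equation reads $d\log U/dq=1/[q(1+q)]$, which is $(q-1)(3q^2-2q+4)=0$. The attractor is therefore
\begin{align}
y=2,\qquad x\propto a^{-1},\qquad H^2=\tfrac12M^2x^3,\qquad\epsilon=\tfrac32.\label{scaling}
\end{align}

This solution is also stable against homogeneous odd perturbations. By Eq.~(\ref{odd}), their Lagrangian per e-fold is proportional to
\begin{align}
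a^{3/2}\Big[(\sigma_n+\sigma-\theta)^2+\theta_n^2-4(\sigma-\theta)^2-\tfrac{549}4\theta^2\Big].
\end{align}
The variables $(\hat\sigma,\hat\theta)=a^{3/4}(\sigma,\theta)$ have the conserved energy
\begin{align}
\hat\sigma_n^2+\hat\theta_n^2+4(\hat\sigma-\hat\theta)^2-\big(\tfrac14\hat\sigma-\hat\theta\big)^2+\tfrac{2187}{16}\hat\theta^2.
\end{align}
It is positive definite, so $\sigma$ and $\theta$ decay as $a^{-3/4}$.

\section{Soft SUSY breaking parameters and the gravitino mass}\label{s5}
We begin with relations that hold for any $f$, in a Minkowski vacuum with $W\ne0$. The F-terms are $F^I=-e^{K/2}K^{I\bar J}D_{\bar J}\bar W$. When matter is coupled inside $f$, as in Refs.~\cite{HOW2,HY}, anomaly mediation~\cite{RS,GLMR,BMP} is governed by the compensator F-term $F_c=\frac13K_IF^I+e^{K/2}\bar W$. Since $K_{I\bar T}=-K_I/Y$, we have $K_IF^I=Ye^{K/2}D_{\bar T}\bar W$. Also, stationarity of Eq.~(\ref{V0}) in $T$ gives $T-Sf_S=2g|S|^2$. Therefore
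\begin{align}
F_c=\frac{\bar S}{\sqrt Y},\qquad F^S=-\frac{2|S|^2}{\sqrt Y}.\label{F}
\end{align}
The first relation expresses the familiar fact that the lowest component of $\cR$ is the auxiliary field of SUGRA. The condition $V=0$ becomes
\begin{align}
|F_c-e^{K/2}\bar W|^2+4g|F_c|^4=m_{3/2}^2,\label{sum}
\end{align}
and so $|F_c|\le2m_{3/2}$.

The spin-$1/2$ mass matrix is $m_{IJ}=e^{K/2}[\nabla_ID_JW-\frac2{3W}D_IWD_JW]$, and it annihilates $F^J$~\cite{FVP}. With two multiplets it must equal $m_\chi e_Ie_J$, where $m_\chi$ is the mass of the physical fermion and $e_I$ is a unit covector with $e_IF^I=0$. In the orthogonal frame~(\ref{metric}), this gives
\begin{align}
\frac{|m_{TT}|}{K_{T\bar T}}=m_\chi\,\frac{3g|F^S|^2/Y}{3m_{3/2}^2}=\frac{4gm_\chi|F_c|^4}{m_{3/2}^2}.
\end{align}
We can also compute the left side directly. From $\Gamma^I_{TT}=-2\delta^I_T/Y$ we get $\nabla_TD_TW=6W/Y^2-12S/Y$. Thus $m_{TT}=-6S^2/(WY^{3/2})$, and the left side equals $2|F_c|^2/m_{3/2}$. We arrive at the {\it see-saw relation}
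\begin{align}
2g\,m_\chi|F_c|^2=m_{3/2},\qquad\text{and hence}\qquad m_\chi|F_c|\ge\frac1{4g}.\label{seesaw}
\end{align}

The anomaly-mediated gaugino masses are
\begin{align}
|M_A|=\frac{|b_A|g_A^2}{16\pi^2}|F_c|,\qquad b_A=\big(\tfrac{33}5,1,-3\big),\qquad g_A^2\simeq(0.22,0.41,1.0).\label{gaugino}
\end{align}
Suppose that $g$ keeps its inflationary value $g^{-1/2}\simeq10^{-5}$ in the vacuum, and that $m_\chi\le1$. Then $|F_c|\gtrsim6\times10^4$~TeV, and all three masses exceed $100$~TeV. To obtain TeV gauginos without a cancellation against other contributions, $g$ must grow after inflation.

These relations cover the model~(\ref{HY}). Indeed, its multiplier term $L(S-\alpha)^2$ acts on the vacuum and on fermion bilinears as the superpotential $\langle L\rangle(S-\alpha)^2$. That model has $S=\alpha$, $g=1/\alpha$, $Y\simeq1$ and $m_{3/2}\simeq\alpha/2$, so
\begin{align}
|F_c|\simeq\alpha\simeq2m_{3/2},\qquad m_\chi\simeq\tfrac14.
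\end{align}
Equation~(34) of Ref.~\cite{HY} gives instead $F_c={\cal O}(\alpha^2)$, attributed to a no-scale cancellation. That cancellation needs $D_TW\simeq-3W$. In the vacuum in question $D_TW\simeq+3W$, so the two terms of $F_c$ add.

For our model, Eqs.~(\ref{vac}), (\ref{m32}), (\ref{F}) and (\ref{seesaw}) give
\begin{align}
|F_c|=\sqrt{\tfrac5{19}}\,m=\tfrac{38}{39}m_{3/2},\qquad m_\chi=\tfrac{19}{10}m_{3/2}.
\end{align}
All massive fields of the gravity sector thus lie at the scale $m$. As a check, these values satisfy Eq.~(\ref{sum}). With the scalar masses of Sec.~\ref{s3}, they also reproduce the supertrace, which for Eq.~(\ref{KW}) is $-4m_{3/2}^2-2|F^S|^2\partial_S\partial_{\bar S}\log g\simeq13.6\,m^2$.

We couple the MSSM multiplets $Q^I$ through
\begin{align}
f\to f-\frac13\sum_IZ_I|Q^I|^2,\qquad Z_I=1-c_I\theta^2,
\end{align}
with constant Yukawa couplings and gauge kinetic functions. Since $\partial_SZ_I=0$ in the vacuum, there are no tree-level trilinear terms. The tree-level scalar masses are~\cite{HOW2}
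\begin{align}
m_I^2=-|F^S|^2\partial_S\partial_{\bar S}\log Z_I=2c_I|F_c|^2.
\end{align}

So far $\mu$ has been free. We now choose $\mu=M$, which leaves $M$ as the only mass parameter apart from the tuning of $\Lambda$. The vacuum is then at $\cR/S_0=M^2$, the counterpart of the choice $\cR/S_0=\alpha$ in Eq.~(\ref{HY}). For $\lambda=5$, the normalization~(\ref{ns}) yields
\begin{align}
m=M^{5/2}\simeq1\ {\rm PeV},\qquad m_{3/2}\simeq0.55\ {\rm PeV},\qquad(|M_1|,|M_2|,|M_3|)\simeq(5,\ 1.4,\ 10)\ {\rm TeV},
\end{align}
up to threshold corrections. The sfermion masses depend on $c_I$. Values $c_I\sim10^{-4}$ put them near $10$~TeV and remove the slepton tachyons of pure anomaly mediation. Values $c_I\sim1$ give a split spectrum like that of Ref.~\cite{IY}.

We close with estimates of the late decays. The gravitino width $193m_{3/2}^3/(384\pi)$~\cite{HY} corresponds to a lifetime of about $10^{-4}$~s, which is well before nucleosynthesis. If the lightest scalar has an unsuppressed gravitational width, of order $(0.32\,m)^3/(8\pi)$, it reheats the universe to $T_R\sim20$~MeV. For the matter-like expansion~(\ref{scaling}), the usual matching~\cite{LL} at the pivot scale $0.05\,{\rm Mpc}^{-1}$ gives
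\begin{align}
N\simeq61.4+\tfrac16\log V_*+\tfrac13\log T_R\simeq42.
\end{align}
This estimate ignores the transients at $x\sim1$ and $x\sim\mu$, whose durations we have not computed.

\section{Summary}\label{s6}
The unconstrained action~(\ref{action}) with the function~(\ref{h}) gives {\it Starobinsky inflation} and a {\it de Sitter vacuum} with an {\it arbitrarily small} ratio $m_{3/2}/H_{\rm inf}$. The vacuum is the {\it only stationary point} of the potential, and it attracts all expanding flat Friedmann solutions. For $\mu=M$, the amplitude of the scalar perturbations leads to a {\it PeV gravitino} and {\it TeV gauginos}, with anomaly mediation included. The see-saw relation~(\ref{seesaw}) explains why a constant $R^2$ coefficient cannot give this spectrum, with or without a constraint.

Three questions are left open. 1.~The function $f$ is nonpolynomial and was designed for its purpose, and $\mu=M$ is a choice. We have not studied their microscopic origin or the loop corrections to $f$. 2.~The convergence proof concerns homogeneous fields of the gravity sector. A precise value of $N$ requires the transients and the growth of inhomogeneities after the waterfall. 3.~The Higgs sector and the thermal history remain to be specified. In particular, late scalar decays tend to overproduce a stable neutralino, so R-parity violation or another remedy may be needed~\cite{Baer}.

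\end{document}
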